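\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Algebraic matrix models and simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\begin{document}
\maketitle

\begin{abstract}
A quasihomogeneous isolated singularity determines a family of multi-matrix models, whose potentials are the noncommutative polynomials of weight not exceeding that of the singularity. We prove that all correlators of these models are algebraic, in every genus, if and only if the singularity is simple. This includes the fully deformed models $E_6$, $E_7$, $E_8$. We also prove algebraicity for Ferrari's model $V(X)+YU(Y^2)+XY^2$ with arbitrary polynomials $V$ and $U$. The main tool is a general algebraicity criterion in terms of the Jacobi algebra of the potential.
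\end{abstract}

\section{Introduction}

Let $F=k\langle X_1,\dots,X_r\rangle$ be the free algebra over a field $k$ of characteristic zero. A \emph{potential} is an element $W\in F$ considered up to cyclic permutations of words. We call it \emph{nondegenerate} if it is the sum of a nondegenerate quadratic form and a linear combination of words of length at least three. Such a potential defines a formal Gaussian integral over $r$-tuples of $N\times N$ matrices with the weight $\exp(-\hbar^{-1}\Tr W)$. Its \emph{correlators} $\tau_{g,n}$ are given by
$$
\langle \Tr p_1\cdots\Tr p_n\rangle_{\rm conn}
=\sum_{g\ge0}\hbar^{2g-2+n}\,\tau_{g,n}(p_1,\dots,p_n),\qquad p_j\in F.
$$
They are power series in $t=\hbar N$ that count decorated ribbon graphs of genus $g$ with $n$ marked vertices, the variable $t$ recording the faces.

A basic problem is to decide which potentials have algebraic resolvents. This is so for one matrix \cite{BIPZ} and for the two-matrix potential $V(X)+U(Y)-XY$; see \cite{St,Ey}, and \cite{EO,BCE} for mixed traces. Other solvable models, such as those of \cite{KS,KZ}, lead to logarithms or elliptic functions. Algebraicity is usually established model by model, by finding a finite set of loop equations that closes. Recent examples are given in \cite{Ku}.

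Ferrari \cite{Fe} proposed to read the resolvents from an algebraic Calabi--Yau threefold. He applied this conjectural method to the potential
\begin{equation}\label{ferrari}
V(X)+YU(Y^2)+XY^2
\end{equation}
and confirmed the answer from the loop equations for constant $U$. That case is the deformed singularity of type $D$; see also \cite{Ma}. Arnold's whole $ADE$ list appears among two-matrix potentials in the work of Intriligator and Wecht \cite{IW}, and Curto \cite{Cu} studied the corresponding threefolds. To my knowledge, algebraicity has remained unproved both for \eqref{ferrari} with general $U$ and for the deformed potentials $E_6$, $E_7$, $E_8$. We prove it in all these cases and show that the $ADE$ list cannot be extended.

The loop equations are a deformation of the relations of the Jacobi algebra, as is familiar from chiral rings \cite{CDSW}. Noncommutative generating series were used to prove algebraicity for free variables, including the planar Gaussian model, by Shlyakhtenko and Skoufranis \cite{SS}. We combine these two points of view, and two difficulties arise. First, the Jacobi algebra is in general finite-dimensional only because of cancellations between terms of high degree, and the deformation might destroy them. We perform the cancellations in the middle of a long word, where the deformation can be controlled. Second, the loop equations leave some moments undetermined. With one catalytic variable this is handled by the theorem of Bousquet-M\'elou and Jehanne \cite{BJ}. Here we use instead the derivations of the field $k((t))$.

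\section{Main results}

Let $s$ be a central formal variable. An \emph{observable} is an entry of $M^{-1}$, where $M$ is a square matrix over $F[s]$ that is invertible over $F[[s]]$. The observables form a ring $\cR$. It contains $F[s]$ and the resolvents $(1-sp)^{-1}$ of all $p\in F$. The correlators extend to $\cR$ by linearity and take values in $k[[t,s]]$. We call a nondegenerate potential \emph{algebraic} if $\tau_{g,n}(f_1,\dots,f_n)$ is algebraic over $k(t,s)$ for all $g\ge0$, $n\ge1$ and $f_j\in\cR$.

Consider a complex polynomial in $r$ commuting variables with an isolated critical point at the origin. Suppose that it is quasihomogeneous of weight $1$, the variables having weights $q_1,\dots,q_r\in(0,\frac12]$. Give the letter $X_i$ the weight $q_i$, and let $\mathcal W(q)$ be the set of nondegenerate potentials over $k$ all of whose words have weight at most $1$.

\begin{theorem}\label{main}
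All potentials in $\mathcal W(q)$ are algebraic if and only if the singularity is simple, that is, of type $A$, $D$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

The field $k$ is arbitrary, so the coupling constants may be indeterminates, and different resolvents may carry independent spectral parameters. Thus the algebraicity is joint in all these variables.

In Section~\ref{secADE} we reduce Theorem~\ref{main} to the next two statements.

\begin{theorem}\label{VPU}
Let $d,m\ge1$ and $m(d-1)<2d$. Then every nondegenerate potential
\begin{equation}\label{W}
W=V(X)+XP(Y)+U(Y)+\sum_j c_jZ_j^2,\qquad \deg V\le d+1,\quad \deg P\le m,
\end{equation}
is algebraic. The degree of $U$ and the number of letters $Z_j$, possibly zero, are arbitrary.
\end{theorem}

The inequality means that $d=1$, or $m\le2$, or $(m,d)=(3,2)$. The case $m=1$ is the classical two-matrix model and is included only for uniformity. The case $m=2$ contains Ferrari's model, after a nondegenerate critical point is translated to the origin. The case $(3,2)$ contains the three exceptional models.

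\begin{theorem}\label{trans}
For each of the potentials
$$
W_2=\tfrac12(Y^2+X_1^2+X_2^2)-Y(X_1^2+X_2^2),\qquad
W_3=\tfrac12(Y^2+X^2)-X^2Y^2-\tfrac12XYXY,
$$
the series $\tau_{0,1}((1-sY)^{-1})$ is transcendental over $k((t))(s)$.
\end{theorem}

The potential $W_2$ is the $O(2)$ model, whose logarithmic behaviour is well known \cite{KS}; we treat the two cases by one argument. The quartic part of $W_3$ is proportional to the sum of all orderings of $X^2Y^2$. This is the ordering produced by Ferrari's construction, so his class of potentials contains models with transcendental resolvents.

Theorem~\ref{VPU} is an application of a criterion valid for any number of matrices. For a word $w$ set
$$
\partial_iw=\sum_{w=uX_iv}u\otimes v,\qquad D_iw=\sum_{w=uX_iv}vu .
$$
The \emph{Jacobi algebra} of $W$ is $A=F/J$, where $J$ is the two-sided ideal generated by the $D_iW$. Assign positive integer degrees to the letters; they need not be related to the weights $q_i$. Let $B$ be the graded quotient of $F$ by the top-degree parts of the $D_iW$. We say that $W$ is of \emph{finite type} if no $D_iW$ is constant and
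\begin{itemize}
\item[(F1)] for some choice of degrees, $B$ is a finitely generated module over $k[z]$, where $z$ is a central homogeneous element of positive degree;
\item[(F2)] the algebra $A$ is finite-dimensional.
\end{itemize}

The correlators satisfy the loop equations \eqref{loop} below, which make sense for any potential. A \emph{perturbative solution} of these equations is a solution consisting of symmetric multilinear forms $\tau_{g,n}$ on $F$, tracial in each argument, with values in a ring $\cO=k[[t_1,\dots,t_e]]$, such that the values of $\tau_{0,1}$ have no constant term. This notion accommodates multi-cut expansions, with $t_j$ the filling fractions. We write $K$ for the fraction field of $\cO$.

\begin{theorem}\label{crit}
Let $W$ be a potential of finite type.

{\rm(i)} For every perturbative solution, the series $\tau_{g,n}(f_1,\dots,f_n)$ with $f_j\in\cR$ are algebraic over $K(s)$.

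{\rm(ii)} If $W$ is nondegenerate, then it is algebraic.
\end{theorem}

\begin{remark}
Theorem~\ref{main} concerns families. The family of a non-simple singularity still has special algebraic members, for instance the Gaussian ones. Also, we prove that algebraic equations exist but do not compute them. In particular, we do not verify the explicit formulas of \cite{Fe}.
\end{remark}

\section{Loop equations}\label{secloop}

We first collect the standard facts that will be used; see \cite{Ey} for formal matrix integrals. Write $\tau=\tau_{0,1}$, $S=\{2,\dots,n\}$ and $\partial_ip=\sum p'\otimes p''$. Integration by parts gives the loop equations
\begin{multline}\label{loop}
\tau_{g,n}(D_iW\cdot p,\,p_S)=\sum\tau_{g-1,n+1}(p',p'',p_S)
+\sum_{j\in S}\tau_{g,n-1}(p\,D_ip_j,\,p_{S\setminus j})\\
+\sum\ \sum_{\substack{g_1+g_2=g\\ S_1\sqcup S_2=S}}
\tau_{g_1,1+|S_1|}(p',p_{S_1})\,\tau_{g_2,1+|S_2|}(p'',p_{S_2}).
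\end{multline}
For the formal integral we have $\tau(1)=t$, and all other correlators with an argument equal to $1$ vanish. The unmarked vertices of a ribbon graph have valency at least three. Hence Euler's formula gives, for words $w_j$ of total length $\ell$,
\begin{equation}\label{euler}
\ord_t\tau_{g,n}(w_1,\dots,w_n)\ge \ell/2+2-2g-n .
\end{equation}
In particular, the formal integral is a perturbative solution with $\cO=k[[t]]$.

The ring $\cR$ is the rational closure of $F[s]$ in $F[[s]]$; see \cite[\S7.1]{Co}. It is preserved by the automorphisms of $F$. Differentiating $MM^{-1}=1$ shows that $\partial_if$ is a finite sum of tensor products of observables for $f\in\cR$, and that $D_if\in\cR$. So \eqref{loop} holds for observables, with finite sums.

Each observable is a $k(s)$-linear combination of entries of a matrix
\begin{equation}\label{R}
R=\Bigl(1-\sum_i a_iX_i\Bigr)^{-1}=\sum_w a_w\,w .
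\end{equation}
Here the $a_i$ are matrices over $k(s)\cap k[[s]]$, the matrix $a_w$ is their product along the word $w$, and $a_w\equiv0\pmod s$ for all sufficiently long $w$. This is Higman's linearization. A term $uv$ in an entry of $M$ is removed by adjoining a column containing $u$, a row containing $-v$, and a diagonal entry $1$; the old inverse is a block of the new one. Eventually $M=M_0-\sum M_iX_i$, and we put $a_i=M_0^{-1}M_i$. The congruence holds because $R$ modulo $s$ is a matrix over $F$.

Denote by $F_+$ the ideal generated by the letters.

\begin{lemma}\label{oper}
A nondegenerate potential $W$ is algebraic if one of the following potentials is algebraic:

{\rm(a)} $W+\gamma W'$ over the field $k(\gamma)$, where $W'\in F_+^2$ and $\gamma$ is an indeterminate;

{\rm(b)} the image of $W$ under an invertible linear change of letters, or under a substitution $X_i\mapsto X_i+Q$, where $Q\in F_+$ does not involve $X_i$;

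{\rm(c)} $W+Z^2$, where $Z$ is a new letter.
\end{lemma}

\emph{Proof}. In case (a) the coefficients of the correlators are regular at $\gamma=0$. Choose an annihilating polynomial over $k[\gamma,t,s]$ that is not divisible by $\gamma$, and set $\gamma=0$. In case (b) the change of matrix variables fixes the origin and has constant Jacobian. It therefore identifies the two normalized formal integrals for every $N$, and it preserves $\cR$. In case (c) the correlators not involving $Z$ are unchanged. \qed

\medskip
In characteristic zero, an element of a field is algebraic over a subfield if and only if it is killed by all derivations of the field that vanish on the subfield. We shall apply this fact twice, by induction on $2g+n$. The only terms on the right of \eqref{loop} in which $2g+n$ does not decrease are the products of $\tau$ with $\tau_{g,n}(\,\cdot\,,p_S)$. Suppose that a $k$-derivation $\delta$ kills all correlators with smaller $2g+n$. Then the tracial functional $\varphi(p)=\delta\tau_{g,n}(p,p_S)$ satisfies
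\begin{equation}\label{lin}
\varphi(D_iW\cdot p)=(\varphi\otimes\tau+\tau\otimes\varphi)(\partial_ip).
\end{equation}
For $(g,n)=(0,1)$ the same equation follows from the Leibniz rule.

\section{Reduction of long words}

Fix a potential of finite type and a perturbative solution. For words $u,v$ put
$$
\Lambda_i(u,v)=u\,(D_iW)\,v-\sum_{u=u'X_iu''}\tau(u'')\,u'v-\sum_{v=v'X_iv''}\tau(v')\,uv'',
$$
and extend bilinearly. This is Voiculescu's expression for the adjoint of $\partial_i$ \cite{Vo}. Let $F_{\le l}$ be the span of the words of degree at most $l$, the degrees being those of (F1). Let $H_l\subset K\otimes F$ be the $K$-span of $F_{\le l}$ and of all $\Lambda_i(u,v)$ with $u,v\in F_{\le l}$. The degrees of $u$ and $v$ are bounded separately, so $\Lambda_i(u,v)$ itself may have degree much larger than $l$.

\begin{proposition}\label{red}
We have $F_{\le l+1}\subset H_l$ for all sufficiently large $l$.
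\end{proposition}

\emph{Proof}. \emph{Step 1: an ideal.} Let $I$ be the sum, over $l\ge0$, of the spaces of homogeneous elements of degree $l+1$ that lie in $H_l$. The identity
$$
\Lambda_i(X_ju,v)=X_j\Lambda_i(u,v)-\delta_{ij}\,\tau(u)\,v
$$
shows that $X_jH_l\subset H_{l+\deg X_j}$, and the same holds for multiplication on the right. Hence $I$ is a graded two-sided ideal. It contains the top-degree parts of the elements $D_iW=\Lambda_i(1,1)$.

Lift $z$ to a homogeneous element of $F$, and let $h$ be its degree. It suffices to show that $I$ contains a power of $z$. Indeed, $(K\otimes F)/I$ is then finite-dimensional by (F1), so $I$ contains all words of large degree.

\emph{Step 2: a count in the undeformed algebra.} By (F1), the dimensions of the homogeneous components $B_j$ are bounded by a number $\beta\ge1$. By (F2), there is a monic polynomial $\chi$, of degree $\mu$ say, with $\chi(z)\in J$. Choose $c\ge1$ such that $\chi(z)$ is a linear combination of elements $u(D_iW)v$ of degrees at most $\mu h+c$. Put
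$$
L=(c\beta+1)h,\qquad d_a=l+a-2ah\quad(0\le a\le L).
$$
We take $l\ge2Lh$ so large that every element of every $B_{d_a}$ is divisible by $z^{2c+\mu}$. This is possible by (F1). Define subspaces of $F$ by
$$
\Pi_a=z^aF_{\le d_a}z^a,\qquad E_a=\Pi_0+\dots+\Pi_a .
$$
Thus $E_0=F_{\le l}$, and $\Pi_a$ consists of the elements of $z^aFz^a$ of degree at most $l+a$. For $a\ge1$ we have
\begin{equation}\label{drop}
z^aF_{\le d_a-1}\,z^a\subset\Pi_{a-1}.
\end{equation}
Let $\Sigma\subset E_L$ be the span of the elements
\begin{equation}\label{class}
z^a\,u(D_iW)v\,z^a,\qquad 1\le a\le L,\quad \deg\bigl(u(D_iW)v\bigr)\le d_a,
\end{equation}
where $u,v$ are words. We claim that
\begin{equation}\label{count}
\dim_k E_L/(E_0+\Sigma)\le c\beta .
\end{equation}

By \eqref{drop}, the map $w\mapsto z^awz^a$ induces a surjection
$$
B_{d_a}\longrightarrow(E_a+\Sigma)/(E_{a-1}+\Sigma),\qquad 1\le a\le L.
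$$
So each of these quotients has dimension at most $\beta$. We show that the quotient vanishes for $a\le L-c$. Since $z$ is central in $B$, every element of $B_{d_a}$ has a representative $z^cwz^{\mu+c}$ with $w$ homogeneous of degree $d_a-(2c+\mu)h$. Its image is
$$
z^{a+c}\,w\,\chi(z)\,z^{a+c}+z^{a+c}\,w\,\bigl(z^\mu-\chi(z)\bigr)\,z^{a+c}.
$$
The first summand lies in $\Sigma$, because $\deg w+\mu h+c=d_{a+c}$. The second lies in $\Pi_{a-1}$ by \eqref{drop}. Hence at most $c$ of the quotients are nonzero, which proves \eqref{count}.

\emph{Step 3: the deformation.} Replace each element \eqref{class} by $\Lambda_i(z^au,vz^a)$. The two arguments have degrees at most $ah+d_a\le l$, so the new element belongs to $H_l$. It is congruent to the old one modulo the maximal ideal of $\cO$.

It also belongs to $\cO\otimes E_L$. To see this, consider a correction term coming from an occurrence of $X_i$ in $z^au$. If the occurrence is in $u$, the term is a multiple of an element of $\Pi_a$. Suppose that it is in the $e$th copy of $z$ counted from the right, where $1\le e\le a$. Then the term is a multiple of $z^{a-e}z'vz^a$ with $\deg z'<h$. Its degree is at most
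$$
l+a-(e-1)h-1\le l+a-e,
$$
so it is a multiple of an element of $\Pi_{a-e}$. The terms coming from $vz^a$ are treated symmetrically.

The rank of a matrix over $\cO$ is at least the rank of its reduction to $k$. Therefore \eqref{count} implies that the image of $K\otimes E_L$ in $(K\otimes F)/H_l$ has dimension at most $c\beta$.

\emph{Step 4: conclusion.} There are $c\beta+1$ powers $z^e$ with $l<eh\le l+L$. Each of them lies in $\Pi_{eh-l}$, since $e>2L$. By Step 3, a nontrivial $K$-linear combination of these powers lies in $H_l$. If $z^e$ is the highest power that occurs in it, then $z^e\in H_{eh-1}$. Thus $z^e\in I$. \qed

\section{Algebraicity in the spectral variable}

We now prove Theorem~\ref{crit}(i). Let $\delta$ be a derivation of $K((s))$ vanishing on $K(s)$. We show that it kills $\tau_{g,n}(f_1,\dots,f_n)$. The induction is on $2g+n$ and, for fixed $g,n$, on the number of arguments outside $F[s]$.

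If there are no such arguments, the correlator lies in $K[s]$. Otherwise we may assume that $f_1\notin F[s]$. The functional $\varphi(p)=\delta\tau_{g,n}(p,f_2,\dots,f_n)$ on $\cR$ vanishes on $F[s]$ and satisfies \eqref{lin}. Let $R$ be a matrix \eqref{R} associated with $f_1$. For $p\in F$ define the matrices
$$
\psi(p)=\varphi(pR),\qquad G(p)=\tau(pR),
$$
and extend $\psi$ and $G$ to $K\otimes F$ by linearity. Apply \eqref{lin} to the entries of $vRu$. Using traciality and the formula $\partial_iR=Ra_i\otimes R$, we obtain
\begin{equation}\label{psi}
\psi\bigl(\Lambda_i(u,v)\bigr)=\psi(v)\,a_i\,G(u)+G(v)\,a_i\,\psi(u).
\end{equation}

The matrices $a_i$ and $G(u)$ have entries in $K[[s]]$. By \eqref{psi} and Proposition~\ref{red}, the minimum of $\ord_s\psi$ on $F_{\le l}$ is independent of $l$ for large $l$. Hence $\ord_s\psi$ attains a minimum $\nu\in\mathbb Z\cup\{\infty\}$ on the whole of $F$.

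Choose $\ell$ such that $a_w\equiv0\pmod s$ for all words of length $|w|=\ell$. We have
$$
R=\sum_{|w|<\ell}a_ww+\sum_{|w|=\ell}a_w\,wR .
$$
Since $\varphi$ vanishes on $F$, it follows that $\psi(p)=\sum_{|w|=\ell}a_w\psi(pw)$. The right side has order at least $\nu+1$ for every $p$. Therefore $\nu=\infty$, so $\varphi(R)=0$ and $\varphi(f_1)=0$. This proves part (i).

\section{Algebraicity of the moments}

For part (ii) we work with the formal integral, so that $K=k((t))$. Let $T\subset K[[s]]$ be the Tate algebra, consisting of the series whose coefficients tend to zero $t$-adically. We use the Weierstrass preparation and division theorems \cite[\S2.2]{Bo} in the following form. Every nonzero element of $T$ is a unit times a polynomial $\pi\in K[s]$ such that $K[s]/(\pi^j)\to T/\pi^jT$ is an isomorphism for all $j$.

A derivation $\delta$ of $K$ acts on $K[[s]]$ coefficientwise. It need not be continuous and need not preserve $T$. Algebraic series, however, behave well.

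\begin{lemma}\label{tate}
If $f\in T$ is algebraic over $K(s)$, then $\delta f\in T$.
\end{lemma}

\emph{Proof}. Let $\Phi\in K[s,y]$ be a nonzero polynomial of minimal degree in $y$ with $\Phi(s,f)=0$. Let $\Phi^\delta$ be obtained by applying $\delta$ to its coefficients. Then $\Phi_y(s,f)\ne0$ and
\begin{equation}\label{df}
\Phi^\delta(s,f)+\Phi_y(s,f)\,\delta f=0 .
\end{equation}
Write $\Phi_y(s,f)$ as a unit times $\pi$, and choose $f_0\in K[s]$ with $f_0\equiv f\pmod{\pi^2T}$. Then $\Phi(s,f_0)$ lies in $\pi^2T\cap K[s]=\pi^2K[s]$. Applying $\delta$, we find
$$
\Phi^\delta(s,f_0)+\Phi_y(s,f_0)\,\delta f_0\in\pi K[s].
$$
Since $\Phi_y(s,f_0)\in\pi T$, we get $\Phi^\delta(s,f_0)\in\pi T$, and hence $\Phi^\delta(s,f)\in\pi T$. Now \eqref{df} gives $\delta f\in T$. \qed

\medskip
Let $\delta$ be a derivation of $K$ vanishing on $k(t)$. We prove by induction on $2g+n$ that it kills all the \emph{moments} $\tau_{g,n}(p_1,\dots,p_n)$, $p_j\in F$. The functional $\varphi(p)=\delta\tau_{g,n}(p,p_2,\dots,p_n)$ on $F$ is tracial, satisfies \eqref{lin}, and has $\varphi(1)=0$.

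For $p\in F$ and $w\in F_+$, the series $\tau_{g,n}\bigl(p(1-sw)^{-1},p_2,\dots,p_n\bigr)$ lies in $T$ by \eqref{euler}. It is algebraic over $K(s)$ by part (i). Lemma~\ref{tate} gives
\begin{equation}\label{decay}
\ord_t\varphi(pw^j)\to\infty\qquad(j\to\infty).
\end{equation}

Let $b$ run over a finite set of homogeneous elements of $F$ generating $B$ as a $k[z]$-module. By \eqref{decay}, the numbers $\ord_t\varphi(bz^j)$ have a minimum $\nu\in\mathbb Z\cup\{\infty\}$. We claim that $\ord_t\varphi\ge\nu$ on all of $F$. A word of degree $l$ is a $k$-linear combination of elements $bz^j$, elements $u(D_iW)v$ of degree $l$, and words of smaller degree. By \eqref{lin}, the value $\varphi(u(D_iW)v)$ is a $k[[t]]$-linear combination of values of $\varphi$ on words of degree less than $l$. The claim follows by induction on $l$.

Suppose that $\nu$ is finite. Then $\bar\varphi=t^{-\nu}\varphi|_{t=0}$ is a nonzero tracial functional $F\to k$. It vanishes on $J$, by \eqref{lin} and because $\tau\equiv0\pmod t$. So the two-sided ideal $\{p:\bar\varphi(pF)=0\}$ contains $J$, and the quotient $\bar A$ of $F$ by this ideal is finite-dimensional.

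Let $p$ in \eqref{decay} run over representatives of a basis of $\bar A$. We see that every $w\in F_+$ is nilpotent in $\bar A$. A nil ideal of a finite-dimensional algebra is nilpotent, so the image of $F_+$ is a nilpotent ideal. On the other hand, the nondegeneracy of $W$ gives $F_+\subset F_+^2+J$. This image therefore equals its square, and so is zero. Thus $\bar\varphi$ vanishes on $F_+$ as well as on $1$, a contradiction. Hence $\varphi=0$.

We have shown that all moments lie in the algebraic closure $K_0$ of $k(t)$ in $K$. A correlator $f$ of observables thus belongs to $K_0[[s]]$, and by part (i) it satisfies a nontrivial equation $\Phi(s,f)=0$ over $K$. This equation is a linear system over $K_0$ for the finitely many coefficients of $\Phi$, so it has a nonzero solution over $K_0$. Therefore $f$ is algebraic over $k(t,s)$. Theorem~\ref{crit} is proved.

\section{The potentials $V(X)+XP(Y)+U(Y)$}

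Here we deduce Theorem~\ref{VPU}. By Lemma~\ref{oper}(a) we may assume that $\deg V=d+1$ and $\deg P=m$. Moving $XP(0)$ into $V$, we also assume that $P(0)=0$. The letters $Z_j$ vanish in both $A$ and $B$, so we ignore them.

\begin{lemma}\label{F1}
The potential \eqref{W} satisfies {\rm(F1)} with $z=Y^m$, whatever the polynomial $U$.
\end{lemma}

\emph{Proof}. Take $\deg Y=1$ and $\deg X>\max(m,\deg U)$. Then
$$
B=k\langle X,Y\rangle/(X^d,\ \eta),\qquad \eta=\sum_{i=0}^{m-1}Y^iXY^{m-1-i}.
$$
The element $Y^m$ is central, since $[Y^m,X]=[Y,\eta]$. It remains to show that $B$ is a finitely generated right $k[Y]$-module.

If $d=1$ or $m=1$, then $X=0$ in $B$. If $m=2$, then $YX=-XY$, and $1,X,\dots,X^{d-1}$ are generators. If $(m,d)=(3,2)$, then in $B$ we have
$$
X^2=0,\qquad Y^2X=-YXY-XY^2,\qquad YXYX=XYXY,
$$
the last relation being $[\eta,X]=0$. These relations show that the right $k[Y]$-module generated by $1,X,YX,XYX$ is a left ideal. It contains $1$, so it equals $B$. \qed

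\begin{lemma}\label{F2}
The potential $W+\gamma P(Y)^2$ over $k(\gamma)$ satisfies {\rm(F2)}.
\end{lemma}

\emph{Proof}. In its Jacobi algebra $A$, the element $P(Y)=-V'(X)$ commutes with both letters. Regard $A$ as an algebra over $k(\gamma)[\zeta]$, with $\zeta$ acting as $P(Y)$. By Lemma~\ref{F1} and induction on the degree, $A$ is a finitely generated module. We must show that it is a torsion module.

If it is not, then localization gives a nonzero finite-dimensional algebra over $k(\gamma,\zeta)$. Consider its regular representation, of dimension $e>0$. We have $P(Y)=\zeta$ and $V'(X)=-\zeta$ there. So the eigenvalues of $X$ and $Y$ are algebraic over $k(\zeta)$, and $P'(Y)$ is invertible. Multiply the relation $D_Y(W+\gamma P^2)=0$ by $P'(Y)^{-1}$ and take the trace. The result is
$$
\Tr X+\Tr\frac{U'(Y)}{P'(Y)}+2e\gamma\zeta=0 .
$$
Hence $\gamma$ is algebraic over $k(\zeta)$, which is false. \qed

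\medskip
By these two lemmas, $W+\gamma P^2$ is of finite type. It is algebraic by Theorem~\ref{crit}, and so is $W$ by Lemma~\ref{oper}(a). Theorem~\ref{VPU} is proved.

\begin{remark}
The two lemmas do not use nondegeneracy in $X,Y$, and the proof of Lemma~\ref{F2} works equally with $\gamma P$ in place of $\gamma P^2$. Adding $\gamma P$ is equivalent to translating the argument of $V$. Thus Ferrari's potential \eqref{ferrari} with generic coefficients and $\deg V\ge2$ is of finite type, and Theorem~\ref{crit}(i) applies to all its perturbative solutions, including the multi-cut ones.
\end{remark}

\section{Two transcendental models}

To prove Theorem~\ref{trans}, we show that an algebraic resolvent would have infinitely many conjugates. Describing the sheets of a resolvent by a reflection group is a known idea; see, for example, \cite{BE}. We give a version for formal series.

Let $(m,\nu)=(2,2)$ or $(3,1)$, and put
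$$
P(y)=y-y^m,\qquad \kappa(y,x)=\frac{P(y)-P(x)}{y-x}=\sum\kappa_{ab}\,y^ax^b .
$$
In both cases
$$
W_m=\tfrac12Y^2+\tfrac12\sum_{j=1}^\nu\sum_{a,b}\kappa_{ab}\,Y^aX_jY^bX_j .
$$
Define linear functionals by
$$
\lambda(y^ax^b)=\tau(Y^a)\,\tau(Y^b),\qquad \mu_j(y^ax^b)=\tau(Y^aX_jY^bX_j).
$$
By \eqref{euler} they extend continuously to $k[[y,x]]$, where $\kappa$ is a unit. The planar loop equation for $X_j$, applied to the words $Y^aX_jY^b$, says that $\mu_j(\kappa f)=\lambda(f)$. Thus $\mu_j(f)=\lambda(f/\kappa)$. The equation for $Y$, applied to $Y^a$, reads
$$
\tau(Y^{a+1})+\sum_j\mu_j(y^a\partial_y\kappa)=\sum_{b+b'=a-1}\tau(Y^b)\,\tau(Y^{b'}).
$$
Its left side equals $\tau(\theta(Y)Y^a)$, where
$$
\theta(y)=y+\nu\,\tau\Bigl(\frac{\partial_y\kappa(y,Y)}{\kappa(y,Y)}\Bigr)\in k[[y,t]].
$$

Set $\omega(y)=\sum_a\tau(Y^a)y^{-a-1}\in k[y^{-1}][[t]]$. Up to a factor, this is the series of the theorem with $s=1/y$. Multiplying the equations by $y^{-a-1}$ and summing, we obtain in the field $k((y))((t))$ the relation
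\begin{equation}\label{quad}
\omega^2-\theta\omega+\rho=0,
\end{equation}
where $\rho\in k[[y,t]]$ is the part of $\theta\omega$ with nonnegative powers of $y$. We have $\theta=y+O(t)$ and $\rho=t+O(t^2)$. So the discriminant $\theta^2-4\rho$ has no constant term and has linear part $-4t$. It is therefore not a square in the fraction field $\mathcal L$ of the factorial ring $k[[y,t]]$. Hence $\omega\mapsto\theta-\omega$ defines an automorphism of $\mathcal L(\omega)$ over $\mathcal L$.

Put $\zeta=P(y)$. Let $y_0=y,y_1,\dots,y_{m-1}\in k[[y]]$ be the roots of $P(x)=\zeta$; those with $i\ge1$ have constant terms $\pm1$. Set
$$
f_i=\frac{\omega(y_i)}{P'(y_i)},\qquad
\alpha_i=2f_i-\nu\sum_{j\ne i}f_j-\frac{y_i}{P'(y_i)} .
$$
Note that $f_i\in k[[y,t]]$ for $i\ge1$. Since $\kappa=-\prod_{i\ge1}(x-y_i)$ and $dy_i/dy=P'(y)/P'(y_i)$, we have
$$
\theta=y+\nu P'(y)\sum_{i\ge1}f_i .
$$
Consider the point $\xi=(y_0,\dots,y_{m-1};f_0,\dots,f_{m-1})$ of a $2m$-dimensional affine space. Regard the $\alpha_i$ as rational functions on this space, and let $\sigma_i$ be the rational map replacing the coordinate $f_i$ by $f_i-\alpha_i$. The automorphism found above fixes $K(\zeta)$, where $K=k((t))$, and sends $\xi$ to $\sigma_0\xi$.

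The Galois group of $P(x)-\zeta$ over $k(\zeta)$ is the symmetric group: the polynomial is irreducible, and for $m=3$ its discriminant $4-27\zeta^2$ is not a square. This group acts coefficientwise on $k(y_0,\dots,y_{m-1})((t))$. It fixes $K(\zeta)$ and permutes the pairs $(y_i,f_i)$.

Suppose now that $\omega$ is algebraic over $K(y)$. Then all coordinates of $\xi$ are algebraic over $K(\zeta)$, so $\xi$ has a finite set of conjugates. This set contains $\sigma_0\xi$ and all permutations of $\xi$. The map $\sigma_0$ and the permutations are defined over $\mathbb Q$, so they commute with Galois conjugation and preserve the whole set. Hence so do all the $\sigma_i$. We show that the orbit of $\xi$ under these maps is infinite.

The map $\sigma_i$ replaces $\alpha_i$ by $-\alpha_i$, and $\alpha_j$ by $\alpha_j+\nu\alpha_i$ for $j\ne i$. For $m=2$ we have $y_1=1-y_0$ and $\alpha_0+\alpha_1=1$. Applying $\sigma_0$ and then $\sigma_1$ therefore increases $\alpha_0$ by $2$. For $m=3$ we have $\sum y_i/P'(y_i)=0$, so $\alpha_0+\alpha_1+\alpha_2=0$. Applying $\sigma_1,\sigma_2,\sigma_1,\sigma_0$ in this order adds $\alpha_0$ to each $f_i$ and leaves all $\alpha_i$ unchanged. Here $\alpha_0=-y/P'(y)+O(t)$ is nonzero. In both cases the orbit is infinite, and this contradiction proves Theorem~\ref{trans}.

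\section{Simple singularities}\label{secADE}

It remains to prove Theorem~\ref{main}. Call a letter \emph{light} if its weight is less than $\frac12$, and \emph{heavy} otherwise. A quasihomogeneous isolated singularity is simple if and only if $\sum(1-2q_i)<1$, and simple singularities have corank at most two \cite{Ar,Sa}. Light variables do not occur in the quadratic part. So the singularity is simple exactly when there is at most one light letter, or there are two light letters whose weights add up to more than $\frac12$.

Suppose that the singularity is simple, and let $W\in\mathcal W(q)$. By Lemma~\ref{oper}(a) we may assume that the quadratic form of $W$ in the heavy letters is nondegenerate. Up to a cyclic permutation, a word containing a heavy letter is the product of that letter with another heavy letter or with a word in the light letters of weight at most $\frac12$. Diagonalizing the form and completing the squares, as Lemma~\ref{oper}(b) allows, we obtain
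$$
W=W_0+\sum c_jZ_j^2 .
$$
Here $W_0$ is a nondegenerate potential of weight at most $1$ in the light letters. If there are fewer than two of them, Lemma~\ref{oper}(c) and Theorem~\ref{VPU} apply.

Otherwise call the light letters $X,Y$, with $q_X\ge q_Y$. Since $q_X+q_Y>\frac12$, a word containing at least two copies of each letter has weight greater than $1$, and so do $X^3Y$ and $X^4$. Therefore
$$
W_0=aX^3+bX^2Y+cX^2+XP(Y)+U(Y),\qquad P(0)=0 .
$$
There are three cases.

If $a=b=0$, Theorem~\ref{VPU} applies with $d=1$.

If $a\ne0$, then $q_X\le\frac13$, and $q_X+4q_Y=4(q_X+q_Y)-3q_X>1$. Hence $\deg P\le3$. The substitution $X\mapsto X-\frac b{3a}Y$ removes $X^2Y$ and keeps $\deg P\le3$. Theorem~\ref{VPU} applies with $(m,d)=(3,2)$.

If $a=0$ and $b\ne0$, write $P=2(c+bY)Q+eY$ with $Q\in Yk[Y]$ and $e\in k$. The substitution $X\mapsto X-Q(Y)$ turns $W_0$ into $\widetilde U(Y)+Y(bX^2+eX)+cX^2$ for some polynomial $\widetilde U$. Theorem~\ref{VPU} applies with $m=2$ and the two letters interchanged.

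Thus $W$ is algebraic in every case.

Suppose now that the singularity is not simple. If two letters satisfy $q_X+q_Y\le\frac12$, then all words of $W_3$ have weight at most $1$. Otherwise there are at least three light letters. Let $Y$ be the lightest one, and let $X$ be any other light letter. The quasihomogeneous polynomial contains a monomial $x^ax'$, where $x$ corresponds to $X$ and $x'$ is some variable, possibly $x$ itself; if it did not, the $x$-axis would consist of critical points. Since $q_X<\frac12$, we have $a\ge2$, and hence $2q_X+q_Y\le1$. Taking two such letters $X_1,X_2$, we see that all words of $W_2$ have weight at most $1$.

In either case, adding the squares of the remaining letters gives a member of $\mathcal W(q)$ that is not algebraic, by Theorem~\ref{trans} and Lemma~\ref{oper}(c). Theorem~\ref{main} is proved.

\end{document}
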